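\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\cT{\mathcal T}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\bbT{\mathbb T}
\newcommand\bbR{\mathbb R}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Galton--Watson trees weighted by subtree sizes]
{Conditioned Galton--Watson trees weighted by subtree sizes:
exponential moments, beta-splitting limits, and a breakdown of scaling}
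\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conditioned Galton--Watson tree, additive functional, shape functional,
exponential tilting, beta-splitting, increasing tree, binary search tree}
\subjclass[2020]{Primary: 60C05; Secondary: 05C05, 60F17, 60J80}

\begin{document}

\begin{abstract}
Let $X_n(\alpha)$ be the sum of the $\alpha$th powers of the subtree sizes in a
conditioned Galton--Watson tree of size $n$, and let $X_n'(0)$ be the shape
functional. Their limit laws are known. We find sharp asymptotics for
exponential moments of these functionals and describe the corresponding tilted
trees.

In the Gaussian range $\alpha<0$ there is a new phase transition, at
$\alpha=-1/2$. Tilting by $e^{\theta X_n(\alpha)}$, $\theta>0$, preserves the
Brownian scaling limit when $\alpha\le-1/2$. When $-1/2<\alpha<0$, the height
drops to order $n^{-\alpha}$ and the limit is the continuum tree of Aldous's
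beta-splitting model. Not even its scale factor depends on the offspring
distribution.

Tilting by $e^{-\theta X_n'(0)}$ leads from simply generated trees ($\theta=0$)
to increasing trees ($\theta=1$) and beyond. For bounded degrees, the height is
logarithmic for every $\theta>0$, and for $\theta\le4$ we obtain power-law
asymptotics, Dirichlet splits and the height constant. For binary trees and
large $\theta$ the power law is false. In particular, when $d$ is large, the
probability that $d$ independent random binary search trees coincide is not
asymptotic to any expression $Kn^a\lambda^n$.

The main tool is a Liouville theorem for nonlinear convolution equations.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Let $\cT_n$ be a Galton--Watson tree conditioned to have $n$ vertices, with an
offspring distribution $\xi$ such that $\E\xi=1$ and
$0<\sigma^2:=\Var\xi<\infty$. For a vertex $v$ of a rooted tree $T$, write $T_v$
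for the subtree formed by $v$ and its descendants. We study the additive
functionals
\begin{equation}
X_n(\alpha):=\sum_{v\in\cT_n}|\cT_{n,v}|^\alpha,\qquad
X_n'(0)=\sum_{v\in\cT_n}\log|\cT_{n,v}|,
\end{equation}
with $\alpha$ real; the second is the \emph{shape functional}. Their limit laws
were found in special cases by Pittel \cite{Pittel} and Fill and Kapur
\cite{FK}, and in general by Fill and Janson \cite{FJ} and Fill, Janson and
Wagner \cite{FJW}. In abridged form, the outcome is as follows.

\begin{theorem}[\cite{FJ,FJW}]\label{Told}
Suppose that $\E\xi^{2+\delta}<\infty$ for some $\delta>0$. After centering,
$X_n(\alpha)$ has a normal limit on the scale $\sqrt n$ if $\alpha<0$, and a
non-normal limit on the scale $n^{\alpha+1/2}$ if $\alpha>0$. The shape
functional has a normal limit on the scale $\sqrt{n\log n}$.
\end{theorem}

Theorem \ref{Told} concerns typical trees. Our purpose is to go on to the
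exponential moments, which govern large deviations, and to identify the trees
that dominate them. For the shape functional there is a further motive. A tree
$T$ of size $n$ has $n!/\prod_v|T_v|$ increasing labellings. Thus the
exponential moments of $X_n'(0)$ connect the simply generated trees, of height
$\sqrt n$, with the increasing trees, of height $\log n$.

Given a real toll sequence $b=(b_k)_{k\ge1}$, put
$X^b(T):=\sum_{v\in T}b_{|T_v|}$, and define the \emph{tilted tree} $\cT_n^b$ by
\begin{equation}
\P(\cT_n^b=T):=\frac{e^{X^b(T)}\P(\cT_n=T)}{\E e^{X^b(\cT_n)}}.
\end{equation}
Let $p_k:=\P(\xi=k)$ and $\Phi(x):=\E x^\xi$. We assume throughout that $\xi$
has span $1$, and that
\begin{equation}\label{steep}
\Phi\text{ has radius of convergence }R\in(1,\infty],\qquad
\Phi'(x)\to\infty\text{ as }x\nearrow R.
\end{equation}
This covers $m$-ary, labelled and ordered trees.

For $0<\beta\le\frac12$, let $\bbT_\beta$ be the self-similar fragmentation tree
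\cite{HM04} with index $-\beta$ whose dislocation measure $\nu_\beta$ splits a
unit mass into two parts $x$ and $1-x$ at rate
\begin{equation}
\bigl(x(1-x)\bigr)^{-1-\beta}\dd x,\qquad \tfrac12\le x<1.
\end{equation}
It has Hausdorff dimension $1/\beta$. Up to constant factors, $\bbT_{1/2}$ is the
Brownian continuum random tree, and $\bbT_\beta$ is the scaling limit
\cite{HMPW} of Aldous's beta-splitting model \cite{Aldous} with parameter
$-1-\beta$. We regard a finite tree as a rooted metric space with the uniform
measure on its vertices, and use the Gromov--Hausdorff--Prokhorov topology.

Our first theorem applies in particular to $X^b(\cT_n)=\theta X_n(\alpha)$.

\begin{theorem}\label{TP}
Let $\alpha<0$ and $\theta>0$, and suppose that $b_k\ge0$ and
$b_k\sim\theta k^\alpha$. Put $\beta:=\min(-\alpha,\frac12)$. There are positive
constants $\rho$, $K$ and $K'$ such that
\begin{equation}
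\E e^{X^b(\cT_n)}\sim K\rho^{-n}\sqrt n\,a_n
\qquad\text{and}\qquad a_n\cT_n^b\dto\bbT_\beta,
\end{equation}
where
\begin{equation}\label{an}
a_n:=\begin{cases}
K'n^{-1/2},&\alpha<-\frac12,\\[2pt]
\dfrac{\theta}{4\pi}\,n^{-1/2}\log n,&\alpha=-\frac12,\\[8pt]
\dfrac{\theta|\alpha|\,\Gamma(1+2\alpha)}{\Gamma(1+\alpha)^2}\,n^{\alpha},
&-\frac12<\alpha<0.
\end{cases}
\end{equation}
\end{theorem}

Three features should be noted:
\begin{enumerate}
\item[(i)] the transition occurs at $\alpha=-\frac12$, where Theorem \ref{Told}
shows no change;
\item[(ii)] for $\alpha>-\frac12$, an arbitrarily weak tilt destroys the
Brownian limit;
\item[(iii)] for $\alpha\ge-\frac12$, neither the limit nor the normalization
depends on $\xi$.
\end{enumerate}

We turn to the shape functional.

\begin{theorem}\label{TS}
Suppose that $\xi$ is bounded, with largest value $D$. Let $b_k=-\theta\log k$
with $\theta>0$, and put $\kappa:=\theta/(D-1)$. Let $H_n$ be the height of
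$\cT_n^b$.
\begin{enumerate}
\item[(i)] There is $\rho>0$ with $\E e^{-\theta X_n'(0)}=\rho^{-n}n^{O(1)}$.
There are $c,C>0$ such that $\P(c\log n\le H_n\le C\log n)\to1$.
\item[(ii)] If $\theta\le4$, then
\begin{equation}\label{ts}
\E e^{-\theta X_n'(0)}\sim\frac{\sigma\sqrt{2\pi}}{\Gamma(\kappa)}
\Bigl(\frac{\Gamma(\kappa+\theta)}{\rho p_D\Gamma(\kappa)}\Bigr)^{1/(D-1)}
\rho^{-n}n^{\kappa+1/2}.
\end{equation}
With probability tending to $1$ the root of $\cT_n^b$ has $D$ children, and the
sizes of their subtrees, divided by $n$, converge in law to
$\mathrm{Dirichlet}(\kappa,\dots,\kappa)$. Moreover, in probability,
\begin{equation}\label{height}
\frac{H_n}{\log n}\to c^*:=\inf_{p>1}\frac{p}{-\Lambda(p)},\qquad
\Lambda(p):=\log\frac{D\,\Gamma(\kappa+p)\Gamma(\kappa+\theta)}
{\Gamma(\kappa)\Gamma(\kappa+\theta+p)}.
\end{equation}
\end{enumerate}
\end{theorem}

For binary trees, $\xi\sim\mathrm{Bi}(2,\frac12)$, the question is to estimate
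\begin{equation}\label{Pn}
P_0:=1,\qquad P_n:=n^{-\theta}\sum_{k=0}^{n-1}P_kP_{n-1-k}.
\end{equation}
This is the sum of $Q(T)^\theta$ over all binary trees of size $n$, where
$Q(T)=\prod_v|T_v|^{-1}$ is the probability that a random binary search tree has
shape $T$; see Fill \cite{Fill}. For an integer $\theta=d$, it is the
probability that $d$ independent binary search trees coincide. If $\rho_0$ is
the radius of convergence of $\sum P_nz^n$, then \eqref{ts} says that
\begin{equation}\label{Pas}
P_n\sim\Gamma(2\theta)\Gamma(\theta)^{-2}\rho_0^{-n-1}n^{\theta-1},
\qquad0<\theta\le4.
\end{equation}
The right-hand side solves \eqref{Pn} to leading order for every $\theta>0$.
Nevertheless \eqref{Pas} is false for large $\theta$, because the weight gathers
around a sequence of preferred sizes.

\begin{theorem}\label{TC}
There are absolute constants $\theta_0$ and $C$ with the following property. For
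every $\theta\ge\theta_0$ there is a sequence $x_j>0$ with
$|x_{j+1}/x_j-2|\le1/\theta$ such that the numbers
$r_n^*:=\rho_0^{n+1}P_n/(4n)^\theta$ satisfy, for all large $j$,
\begin{equation}\label{tc}
\Bigl|\sum_{|n/x_j-1|\le2/\theta}r_n^*-1\Bigr|\le\frac C\theta,\qquad
\sum_{(1+2/\theta)x_j<n<(1-2/\theta)x_{j+1}}r_n^*\le\frac C\theta.
\end{equation}
In particular, there are no constants $K,\lambda>0$ and $a\in\bbR$ with
$P_n\sim Kn^a\lambda^n$.
\end{theorem}

To our knowledge, sharp results of this kind were available only when the
underlying recurrence is explicitly solvable or reduces to an algebraic or
differential equation. The case $\theta=1$ of Theorem \ref{TS} is that of
increasing trees, due to Bergeron, Flajolet and Salvy \cite{BFS} for the
enumeration and to \cite{Devroye,BDMS} for the height. Chern, Hwang and
Mart\'\i nez \cite{CHM} gave a complete expansion of $P_n$ for $\theta=2$,
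beginning with $6n\rho_0^{-n-1}$. They also applied their psi-series method to
$d$ trees; Theorem \ref{TC} shows that an expansion with a power-law leading term
cannot hold for large $d$. The beta-splitting trees are themselves of the
product form considered here, with special weights \cite{MPW}. Large deviations
for fringe frequencies are treated on the logarithmic scale in \cite{DMS}, and
tilts by other parameters in \cite{DU,DTW}.

Section \ref{S:not} contains preliminaries, including the Liouville theorem.
Theorems \ref{TP} and \ref{TS} are proved in Sections \ref{S:P} and \ref{S:S},
by a common plan. We bound the generating function on the real axis, identify
its rescaled limits by the Liouville theorem, and then pass to the coefficients.
No continuation beyond the circle of convergence is needed. Theorem \ref{TC} is
proved in Section \ref{S:C} by a direct induction over scales.

\begin{remark}
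The threshold $-\frac12$ has a heuristic explanation. In $\cT_n$, about
$\sqrt n$ vertices carry subtrees of size comparable to $n$, and they contribute
about $n^{\alpha+1/2}$ to $X_n(\alpha)$. For $\alpha<0$ this is hidden by the
Gaussian fluctuations, but in an exponent it matters as soon as it is unbounded.
The tilted tree shortens until this contribution is of order $1$.
\end{remark}

\begin{remark}
For integer $\theta$, the limiting equation in Section \ref{S:S} is the
Emden--Fowler equation $(-1)^\theta y^{(\theta)}=cy^D$. Kozlov \cite{Kozlov}
showed that its solutions near infinity are power laws for orders up to $4$, and
need not be so in general. Lemma \ref{LL} handles real orders, while Theorem
\ref{TC} concerns the particular solution selected by the trees. For a related
fractional Riccati equation, coefficient asymptotics were derived heuristically
in \cite{GGP}.
\end{remark}

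The following questions remain open.

\begin{problem}
For which $\theta$ does \eqref{Pas} hold? Linearizing \eqref{Pn} around the power
law leads to the equation
$2\Gamma(\theta+z)\Gamma(2\theta)=\Gamma(\theta)\Gamma(2\theta+z)$. Numerically, a
pair of its roots crosses the imaginary axis between $\theta=29$ and
$\theta=30$. Is this the threshold?
\end{problem}

\begin{problem}
Show that the limits in Theorem \ref{TP} persist when tilting is replaced by
conditioning on the corresponding event $X_n(\alpha)\ge xn$.
\end{problem}

\begin{problem}
Treat $\theta<0$, and extend Theorem \ref{TS} to unbounded degrees.
\end{problem}

\section{Notation and preliminaries}\label{S:not}

\subsection{General notation}
Let $q_n$ be the probability that the unconditioned tree has $n$ vertices. Then
\cite[Theorem 18.11]{Janson}
\begin{equation}\label{qn}
q_n\sim(2\pi\sigma^2)^{-1/2}n^{-3/2}.
\end{equation}
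We ignore the finitely many $n$ with $q_n=0$. The letters $C$ and $c$ stand for
positive constants that may change from line to line, and $f\asymp g$ means
$cg\le f\le Cg$. We write $\psi:=\Gamma'/\Gamma$, and $*$ denotes convolution.

We use Potter's bounds, Karamata's Tauberian theorem and the monotone density
theorem for regularly varying functions \cite[Sections 1.5 and 1.7]{BGT}. We also
use Laplace's formula
\begin{equation}\label{laplace}
\frac1{2\pi}\int_{-\infty}^\infty e^{1+\ii t}(1+\ii t)^{-p}\dd t
=\frac1{\Gamma(p)},\qquad p>1.
\end{equation}

\subsection{Generating functions}
Let $b$ be as in Theorem \ref{TP} or \ref{TS}, and put
$Z_n:=q_n\E e^{X^b(\cT_n)}$. Decomposing at the root gives
\[
Z_n=e^{b_n}[z^{n-1}]\,\Phi\Bigl(\sum_kZ_kz^k\Bigr).
\]
Let $\rho$ be the radius of convergence of $\sum Z_nz^n$. Then $0<\rho<\infty$.
This is clear when $b$ is bounded. In Theorem \ref{TS} we have $Z_n\le q_n$,
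while the complete $D$-ary trees show that $Z_n\ge e^{-Cn}$ for infinitely many
$n$.

Set $u_n:=\rho^nZ_n$, $f_n:=e^{-b_n}u_n$ and $v_n:=nu_n$. For $\Re\zeta>0$,
define
\begin{align}
U(\zeta)&:=\sum_nu_ne^{-n\zeta},\qquad V(\zeta):=-U'(\zeta)=\sum_nv_ne^{-n\zeta},\\
F(\zeta)&:=\sum_nf_ne^{-n\zeta}=\rho e^{-\zeta}\Phi(U(\zeta)),\\
\Pi(\zeta)&:=\rho e^{-\zeta}\Phi'(U(\zeta))=:\sum_n\varpi_ne^{-n\zeta}.
\end{align}
For real $s>0$ we have $F(s)<\infty$, and $U$ is strictly decreasing, so
$U(s)<R$. Hence these functions are analytic, and
\begin{equation}\label{dF}
-F'=F+\Pi V.
\end{equation}
All of $u_n$, $f_n$ and $\varpi_n$ are positive for large $n$. The partial sums
$U_m(s):=\sum_{n\le m}u_ne^{-ns}$ satisfy
\begin{equation}\label{trunc}
\sum_{n\le m}f_ne^{-ns}\le\rho e^{-s}\Phi(U_{m-1}(s))\quad(s\in\bbR),
\qquad \sup_mU_m(s)=\infty\quad(s<0).
\end{equation}

The root of $\cT_n^b$ has $d$ branches, with sizes $n_1,\dots,n_d$ summing to
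$n-1$, with probability
\begin{equation}\label{split}
\rho p_d\,u_{n_1}\cdots u_{n_d}/f_n.
\end{equation}
Given the sizes, the branches are independent copies of the $\cT^b_{n_i}$. Thus
$(\cT_n^b)$ is a Markov branching family in the sense of \cite{HM12}.

\subsection{A Liouville theorem}
The frequency condition in the next lemma comes from stability theory. The case
$\mu=0$ is Popov's criterion (see \cite{GLS} for its use with Volterra
equations), and the measure $\mu$ is a multiplier of Zames--Falb type \cite{ZF}.
We give a proof in the form that we need.

\begin{lemma}\label{LL}
Let $k$ be a real function with $\int(1+|y|)|k(y)|\dd y<\infty$. Put
$\cK g(x):=\int k(y)g(x+y)\dd y$ and $\hat k(\omega):=\int k(y)e^{\ii\omega y}\dd y$,
and assume $\hat k(0)>0$. Suppose that, for some $q\in\bbR$ and some finite
positive measure $\mu$, the function
$N(\omega):=\ii q\omega+\int(1-e^{\ii\omega y})\,\mu(\mathrm dy)$ satisfies
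\begin{equation}\label{freq}
\Re\bigl(\hat k(\omega)\overline{N(\omega)}\bigr)<0,\qquad\omega\ne0.
\end{equation}
Let $a>0$ with $a\ne1$. If $h\asymp1$ is a Lipschitz function on $\bbR$ and
$h^a=\cK h$, then $h$ is the constant $h_*:=\hat k(0)^{1/(a-1)}$.
\end{lemma}

Taking $q=-1$ and $\mu=0$, we see that \eqref{freq} holds if
$\Im\hat k(\omega)>0$ for all $\omega>0$.

\begin{proof}
Put $g:=h-h_*$ and $\Psi(t):=(h_*+t)^a-h_*^a$, so that $\Psi(g)=\cK g$. Let $g_L$
be $g$ multiplied by the cutoff that is $1$ on $[-L,L]$, is $0$ off
$[-L-1,L+1]$, and is linear in between. The functions
\[
\cN g_L(x):=qg_L'(x)+\int\bigl(g_L(x)-g_L(x+y)\bigr)\,\mu(\mathrm dy)
\]
are bounded uniformly in $L$.

The primitive $\Psi_1(t):=\int_0^t\Psi$ is convex. Hence
$\Psi(t)(t-t')\ge\Psi_1(t)-\Psi_1(t')$. Since also $\int\Psi(g_L)g_L'=0$, it
follows that $\int\Psi(g_L)\,\cN g_L\ge0$. With $e_L:=\Psi(g_L)-\cK g_L$,
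Plancherel's formula gives
\[
Q_L:=-\frac1{2\pi}\int|\hat g_L|^2\Re(\hat k\overline N)\dd\omega
=-\int\cK g_L\,\cN g_L\le\int e_L\,\cN g_L\le C\|e_L\|_1.
\]
On $[-L,L]$ we have $e_L=\cK(g-g_L)$, and elsewhere $|e_L|\le C|g_L|+|\cK g_L|$.
So, with $m(t):=\sup_{|x|\ge t}|g(x)|$,
\[
\|e_L\|_1\le Cm(L)+C\int(1+|y|)\,|k(y)|\,m(L-|y|)\dd y.
\]
Thus $Q_L$ is bounded, and $Q_L\to0$ if $g$ vanishes at $\pm\infty$.

Let $\varphi$ be a Schwartz function whose Fourier transform has compact support
in $\bbR\setminus\{0\}$. By \eqref{freq}, $\|\varphi*g_L\|_2^2\le C_\varphi Q_L$.
By Fatou's lemma $\varphi*g\in L^2$, and this Lipschitz function therefore
vanishes at $\pm\infty$.

Now let $g_\infty$ be a locally uniform limit of translates $g(\cdot+x_j)$ with
$|x_j|\to\infty$. Then $\varphi*g_\infty=0$ for all such $\varphi$. So the Fourier
transform of the bounded function $g_\infty$ is supported at $0$, and $g_\infty$
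is constant. As $h_*+g_\infty$ is a positive solution of $h^a=\cK h$, we get
$g_\infty=0$. By the Arzel\`a--Ascoli theorem, $g$ vanishes at $\pm\infty$. Hence
$Q_L\to0$, so $\varphi*g=0$ for all $\varphi$, and the same argument gives $g=0$.
\end{proof}

\subsection{Convolutions of regularly varying sequences}
For a non-negative sequence $g=(g_n)_{n\ge0}$, write
$\tilde g(x):=\sum_ng_ne^{-n/x}$. This function is non-decreasing, and
$\sum_{n\le x}g_n\le e\tilde g(x)$. Given a positive non-decreasing sequence $M$,
call $g$ \emph{$M$-small} if for every $\delta>0$ there is $C_\delta$ such that
\[
ng_n\le(C_\delta+\delta M_n)\,\tilde g(n),\qquad n\ge1.
\]

\begin{lemma}\label{Lconv}
Let $\tilde g$ and $\tilde h$ be regularly varying at infinity, with indices
$p\ge0$ and $q>0$.
\begin{enumerate}
\item[(i)] If $ng_n\le CM_n\tilde g(n)$ and $h$ is $M$-small, then $g*h$ is
$M$-small.
\item[(ii)] If $ng_n\le C\tilde g(n)$ and $nh_n\sim\tilde h(n)/\Gamma(q)$, then
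$n(g*h)_n\sim\tilde g(n)\tilde h(n)/\Gamma(p+q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\frac12)$, and split
\[
\frac{n}{\tilde g(n)\tilde h(n)}\sum_ig_{n-i}h_i
\]
at $i=\eta n$. In (i), the terms with $i\le\eta n$ contribute at most
$CM_n\tilde h(\eta n)/\tilde h(n)$, which is at most $C\eta^qM_n$ for large $n$.
The other terms contribute at most $e(C_\delta+\delta M_n)/\eta$. Choosing first
$\eta$ and then $\delta$ proves (i), since finitely many $n$ can be absorbed in
the constant.

In (ii), the first part is at most $C\eta^q$ for large $n$. By Karamata's
theorem, the measures with mass $g_k/\tilde g(n)$ at $k/n$ converge vaguely on
$[0,\infty)$ to the measure $m_p$ with Laplace transform $s^{-p}$. (Here $m_0$ is
a unit mass at $0$.) So the second part tends to
\[
\Gamma(q)^{-1}\int_{[0,1-\eta]}(1-x)^{q-1}m_p(\mathrm dx).
\]
As $\eta\to0$, this tends to $1/\Gamma(p+q)$.
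\end{proof}

\section{Negative powers}\label{S:P}

In this section $b$ is as in Theorem \ref{TP}. We put $\gamma:=-\alpha$ and
$\eps_n:=1-e^{-b_n}$. Then $\eps_n\ge0$, $\eps_n\sim\theta n^{-\gamma}$, and
$u_n=f_n+\eps_nu_n$. Let $g_n:=f_n+n\eps_nu_n$. By \eqref{dF},
\begin{equation}\label{ren}
(1-\Pi(\zeta))V(\zeta)=\sum_ng_ne^{-n\zeta}.
\end{equation}

\subsection{The generating function on the real axis}

\begin{lemma}\label{Lcrit}
We have $\tau:=\sum u_n<R$ and $\rho\Phi'(\tau)=\sum\varpi_n=1$.
\end{lemma}

\begin{proof}
By \eqref{ren}, $\Pi(s)<1$ for $s>0$. Thus \eqref{steep} gives $\tau<R$, and
$\rho\Phi'(\tau)\le1$.

Suppose that $\rho\Phi'(\tau)<1$. Since $\rho\Phi(\tau)+\sum\eps_nu_n=\tau$, there
is $\tau'\in(\tau,R)$ with $\rho\Phi(\tau')+\sum\eps_nu_n<\tau'$. Choose a small
$\eta>0$, then $n_0$ with $u_n\le(1+\eta)f_n$ for $n>n_0$, and then $s<0$ close to
$0$, so that
\[
(1+\eta)\rho e^{-s}\Phi(\tau')+\sum_{n\le n_0}\eps_nu_ne^{-ns}\le\tau'.
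\]
Induction, using the first part of \eqref{trunc}, gives $U_m(s)\le\tau'$ for all
$m$. This contradicts the second part.
\end{proof}

Put $A:=\rho\Phi(\tau)$, $B:=\rho\Phi''(\tau)/2$, and
\[
Y(s):=\tau-U(s)=\sum_nu_n(1-e^{-ns}),\qquad G(s):=\sum_n\eps_nu_n(1-e^{-ns}).
\]
The function $Y$ is concave and increasing, with $Y'=V$. We have
$Y-G=\rho\Phi(\tau)-\rho e^{-s}\Phi(\tau-Y)$. A Taylor expansion and Lemma
\ref{Lcrit} show that, as $s\searrow0$,
\begin{equation}\label{quad}
BY(s)^2\sim As+G(s),\qquad 1-\Pi(s)\sim2BY(s).
\end{equation}
The first relation gives $s=O(Y(s)^2)$, which is used in the second.

\begin{lemma}\label{LY}
The function $Y$ is regularly varying at $0$ with index $\beta$, and
$Y(s)\ge cs^\beta$ on $(0,1]$. If $\gamma>\frac12$, then $Y(s)/\sqrt s$ has a
positive finite limit. If $\gamma<\frac12$, then
\begin{equation}\label{Yas}
Y(s)\sim\frac{\theta\,\Gamma(1-2\gamma)}{2B\,\Gamma(1-\gamma)}\,s^\gamma.
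\end{equation}
\end{lemma}

\begin{proof}
By \eqref{quad}, $Y(s)\ge c\sqrt s$ on $(0,1]$.

\emph{The case $\gamma=\frac12$.} The function $L(s):=A+G(s)/s\sim BY(s)^2/s$ is
decreasing. Since $\eps_n(1-e^{-ns})\le C\sqrt s$,
\begin{equation}\label{Ldiff}
L(s)-L(2s)=\frac1{2s}\sum_n\eps_nu_n(1-e^{-ns})^2\le\frac{CY(s)}{\sqrt s}
\le C\sqrt{L(s)}.
\end{equation}
Whether or not $L$ is bounded, it follows that $L(2s)/L(s)\to1$. Hence $L$ is
slowly varying, as required.

\emph{An upper bound for $\gamma\ne\frac12$.} We have
$\sum_{n\ge x}u_n\le CY(1/x)$. Summing over dyadic blocks gives
\[
G(t)\le Ct^\gamma Y(t)+Ct\sum_{1\le2^j\le1/t}2^{j(1-\gamma)}Y(2^{-j}),\qquad t\le1.
\]
If $M:=\max_{s\le t\le1}t^{-\beta}Y(t)$, this yields $G(t)\le CMt^{2\beta}$ on
$[s,1]$. By \eqref{quad}, $M^2\le C(1+M)$, with $C$ independent of $s$. Therefore
$Y(s)\le Cs^\beta$, and this extends to all $s>0$ because $Y\le\tau$. If
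$\gamma>\frac12$, the monotone function $G(s)/s$ is thus bounded, and
\eqref{quad} completes the proof. From now on, $\gamma<\frac12$.

\emph{A lower bound.} Suppose that $tV(t)\ge\gamma Y(t)$ at some $t\le1$. For a
sufficiently large constant $x_0$,
\[
\sum_{n>x_0/t}v_ne^{-nt}\le\frac{x_0}{e^{x_0}-1}\,\frac{Y(t)}t\le\frac{V(t)}2.
\]
Since $g_n\ge cn^{-\gamma}v_n$, \eqref{ren} then gives $1-\Pi(t)\ge ct^\gamma$, and
so $Y(t)\ge ct^\gamma$. The minimum of $t^{-\gamma}Y(t)$ on $[s,1]$ is attained
either at $1$ or at a point where the derivative is non-negative, that is, where
$tV(t)\ge\gamma Y(t)$. Hence $Y(s)\ge cs^\gamma$ on $(0,1]$.

\emph{The limit.} The concave functions
$Y_\lambda(s):=\lambda^{-\gamma}Y(\lambda s)$ are relatively compact, for locally
uniform convergence, as $\lambda\searrow0$. Let $Y_0\asymp s^\gamma$ be a limit
point. We have $G(s)=(\theta+o(1))G_0(s)+o(s^{2\gamma})$, where
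\[
G_0(s):=\sum_nn^{-\gamma}u_n(1-e^{-ns})
=\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}\bigl(Y(s+t)-Y(t)\bigr)\dd t.
\]
By concavity, $0\le Y_\lambda(s+t)-Y_\lambda(t)\le C\min(s^\gamma,st^{\gamma-1})$.
Thus \eqref{quad} and dominated convergence give
\begin{equation}\label{lim1}
BY_0(s)^2=\frac\theta{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}
\bigl(Y_0(s+t)-Y_0(t)\bigr)\dd t.
\end{equation}
Truncate the integral at $T$ and shift the variable in the first term. The
boundary term is $O(T^{2\gamma-1})$, which tends to $0$. Hence
$h(x):=e^{-\gamma x}Y_0(e^x)$ satisfies $h^2=\cK h$, with
\[
k(y):=\frac\theta{B\Gamma(\gamma)}\,e^{2\gamma y}
\bigl((1-e^{-y})^{\gamma-1}\mathbf 1_{y>0}-1\bigr).
\]
The function $h$ is Lipschitz because $0\le sY_0'\le Y_0$. The kernel $k$ is
integrable and decays exponentially at $\pm\infty$.

For $y>0$, the binomial series expresses $k(y)-k(-y)$ as a positive combination
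of $e^{-2\gamma y}$ and the functions $e^{-(j-2\gamma)y}$, $j\ge1$. So
$\Im\hat k(\omega)>0$ for $\omega>0$. Finally, $\hat k(0)$ is found by inserting
\[
s^\gamma=\frac\gamma{\Gamma(1-\gamma)}\int_0^\infty(1-e^{-sx})x^{-1-\gamma}\dd x
\]
in the right-hand side of \eqref{lim1}. It equals the constant in \eqref{Yas}.
Lemma \ref{LL} shows that $h\equiv\hat k(0)$ for every limit point, which proves
\eqref{Yas}.
\end{proof}

\subsection{The coefficients}
Put $y(x):=Y(1/x)$. Equation \eqref{ren} is a renewal equation whose step
distribution $\varpi$ has tail index $\beta\le\frac12$. In this range a local
renewal theorem needs local information about $\varpi$, as is known from
\cite{GL,Doney,CD}, whose methods we draw on. Here $\varpi$ depends on the
unknown $u$, so that information has to be obtained by a bootstrap.

\begin{lemma}\label{Lloc}
We have $v_n\sim\beta y(n)/\Gamma(1-\beta)$.
\end{lemma}

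\begin{proof}
By \eqref{quad}, Lemma \ref{LY} and the monotone density theorem,
\begin{equation}\label{md}
V(s)\sim\beta Y(s)/s,\qquad-\Pi'(s)\sim\beta(1-\Pi(s))/s.
\end{equation}
Define $r^{(j)}$ by $(1-\Pi(\zeta))^{-j}=\sum_nr^{(j)}_ne^{-n\zeta}$, and put
$\varpi_n^*:=n\varpi_n$. Differentiation and \eqref{ren} give
\begin{equation}\label{desc}
nr^{(j)}_n=j\,(\varpi^**r^{(j+1)})_n,\qquad v=g*r^{(1)}.
\end{equation}
The transforms of $r^{(j)}$, $\varpi^*$ and $g$ are regularly varying, with
indices $j\beta$, $1-\beta$ and $1-2\beta$. They are of orders $y(x)^{-j}$, $xy(x)$
and $xy(x)^2$.

\emph{Step 1: large $j$.} We claim that
\begin{equation}\label{Pilow}
\Re(1-\Pi(\zeta))\ge cY(|\zeta|),\qquad0<\Re\zeta\le1,\ |\Im\zeta|\le\pi.
\end{equation}
For $k|\zeta|\le1$ we have $\Re(1-e^{-k\zeta})\ge ck^2|\zeta|^2$. Karamata's
theorem gives $\sum_{x/2<k\le x}k\varpi_k\ge cxy(x)$ for large $x$. Together these
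prove \eqref{Pilow} for small $|\zeta|$. For the remaining $\zeta$, use
compactness and the fact that $\varpi_n>0$ for all large $n$.

Fourier inversion gives
\[
\frac{nr_n^{(j)}}{\tilde r^{(j)}(n)}=\frac1{2\pi}\int_{-\pi n}^{\pi n}e^{1+\ii t}
\Bigl(\frac{1-\Pi(1/n)}{1-\Pi((1+\ii t)/n)}\Bigr)^j\dd t.
\]
The analytic functions $(1-\Pi(\zeta/n))/(1-\Pi(1/n))$ are bounded by
$C(1+|\zeta|)$ and converge to $\zeta^\beta$ for real $\zeta>0$. By Vitali's
theorem they converge throughout $\Re\zeta>0$. If $j\beta>1$, then \eqref{Pilow}
and Potter's bounds justify dominated convergence, and \eqref{laplace} gives
\begin{equation}\label{rj}
nr_n^{(j)}\sim\tilde r^{(j)}(n)/\Gamma(j\beta).
\end{equation}

\emph{Step 2: an upper bound.} Let $M_n:=\max_{k\le n}v_k/y(k)$. If $i$ numbers
sum to $n$, one of them is at least $n/i$. Also $y(n/i)\le iy(n)$ by concavity.
Hence the $i$-fold convolution of $u$ satisfies
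\begin{equation}\label{ui}
(u^{*i})_n\le i^3\tau^{i-1}M_ny(n)/n.
\end{equation}
Since $\tau<R$, it follows that $\varpi_n^*\le CM_ny(n)$. Moreover,
$g_n\le v_n(n^{-1}+Cn^{-\gamma})\le CM_ny(n)^2$, because $y(n)\ge cn^{-\beta}$. So
both $\varpi^*$ and $g$ satisfy the hypothesis on $g$ in Lemma \ref{Lconv}(i).

By \eqref{rj}, $r^{(j)}$ is $M$-small for large $j$. By \eqref{desc}, Lemma
\ref{Lconv}(i) and downward induction, it is $M$-small for every $j\ge1$, and
then so is $v$. As $V(1/n)\le ny(n)$, this means that $v_n/y(n)\le C+M_n/2$.
Therefore $M_n\le C+M_n/2$, and $M$ is bounded.

\emph{Step 3: asymptotics.} Lemma \ref{Lconv}(ii) now applies. If \eqref{rj} holds
for $j+1$, then \eqref{desc} and \eqref{md} give
\[
nr_n^{(j)}\sim j\beta\,\tilde r^{(j)}(n)/\Gamma(1+j\beta),
\]
which is \eqref{rj} for $j$. So \eqref{rj} holds for $j=1$. A last application, to
$v=g*r^{(1)}$, gives $nv_n\sim V(1/n)/\Gamma(1-\beta)$. The lemma follows from
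\eqref{md}.
\end{proof}

\begin{lemma}\label{Lan}
We have $2Bv_n\sim a_n$, with $a_n$ as in \eqref{an} for a suitable $K'>0$.
\end{lemma}

\begin{proof}
For $\gamma\ne\frac12$, combine Lemmas \ref{LY} and \ref{Lloc}. For
$\gamma=\frac12$, Lemma \ref{Lloc} gives
$u_n\sim n^{-3/2}\sqrt{L(1/n)}/(2\sqrt{\pi B})$. Insert this in the sum in
\eqref{Ldiff}, and use $\int_0^\infty x^{-2}(1-e^{-x})^2\dd x=2\log2$. This gives
\[
L(s)-L(2s)\sim\frac{\theta\log2}{2\sqrt{\pi B}}\sqrt{L(s)},
\qquad\text{so}\qquad
\sqrt{L(s)}-\sqrt{L(2s)}\to\frac{\theta\log2}{4\sqrt{\pi B}}.
\]
Hence $\sqrt{L(1/n)}\sim\theta\log n/(4\sqrt{\pi B})$, and the result follows.
\end{proof}

\subsection{The scaling limit}
Let $\mathcal S$ be the compact space of non-increasing non-negative sequences
$\mathbf s=(s_i)$ with sum at most $1$, with the uniform metric. Let
$\mathbf s^{(n)}\in\mathcal S$ list the sizes of the branches of $\cT^b_{n+1}$,
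divided by $n$. We use the following case of a theorem of Haas and Miermont
\cite[Theorem 6]{HM12}. If $a_n$ is regularly varying with index
$-\beta\in(-1,0)$, and
\begin{equation}\label{HM}
a_n^{-1}\E\bigl[(1-s_1^{(n)})\varphi(\mathbf s^{(n)})\bigr]
\to\int(1-s_1)\varphi\dd\nu_\beta
\end{equation}
for every continuous $\varphi$ on $\mathcal S$, then the Markov branching trees
satisfy $a_n\cT_n^b\dto\bbT_\beta$.

\begin{proof}[Proof of Theorem \ref{TP}]
Since $\E e^{X^b(\cT_n)}=\rho^{-n}u_n/q_n$, the first assertion follows from Lemma
\ref{Lan} and \eqref{qn}.

Put $\Delta(\mathbf s):=1-\sum_is_i^2$. The ratio $(1-s_1)/\Delta(\mathbf s)$
extends continuously to $\mathcal S$, with value $\frac12$ at $(1,0,\dots)$. It is
therefore enough to prove \eqref{HM} with $\Delta$ in place of $1-s_1$. Let
$\varpi_r':=\rho[z^r]\Phi''(\sum u_kz^k)$. Then $\sum_r\varpi'_r=2B$, and
$\varpi_r'\le Cy(r)/r$ for $r\ge1$ by \eqref{ui}.

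We have $\Delta(\mathbf s^{(n)})=\sum_{i\ne j}s_i^{(n)}s_j^{(n)}$. Marking an
ordered pair of branches in \eqref{split} gives
\[
\E\bigl[(\Delta\varphi)(\mathbf s^{(n)})\bigr]
=\frac1{n^2f_{n+1}}\sum_{k+l+r=n}v_kv_l\,\varpi'_r\,\varphi_{k,l,r}.
\]
Here $\varphi_{k,l,r}$ is an average of values of $\varphi$ at points within
distance $r/n$ of the ordered pair $(k/n,l/n)^\downarrow$.

The sequence $v$ is regularly varying with index $-\beta>-1$. For fixed $r$, the
sum over $k$ and $l$ is a Riemann sum, equal to
\[
\varpi_r'\,nv_n^2\Bigl(\int_0^1\bigl(x(1-x)\bigr)^{-\beta}
\varphi\bigl((x,1-x)^\downarrow\bigr)\dd x+o(1)\Bigr).
\]
The integral equals $\int\Delta\varphi\dd\nu_\beta$. The terms with $r_0<r\le n/2$
contribute $O(nv_n^2\sum_{r>r_0}\varpi_r')$. Those with $r>n/2$ contribute at most
$Cy(n)n^{-1}(\sum_{k\le n}v_k)^2=o(nv_n^2)$. Since $f_{n+1}\sim v_n/n$, we obtain
\[
\E\bigl[(\Delta\varphi)(\mathbf s^{(n)})\bigr]
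=2Bv_n\Bigl(\int\Delta\varphi\dd\nu_\beta+o(1)\Bigr).
\]
Lemma \ref{Lan} completes the proof.
\end{proof}

\section{The shape functional}\label{S:S}

In this section $\Phi$ has degree $D\ge2$ and $b_n=-\theta\log n$. Note that
$\kappa D=\kappa+\theta$. Since $u_n=n^{-\theta}f_n$,
\begin{equation}\label{volt}
U=IF,\qquad\text{where}\quad
Ig(\zeta):=\frac1{\Gamma(\theta)}\int_0^\infty t^{\theta-1}g(\zeta+t)\dd t.
\end{equation}

\subsection{Bounds valid for every $\theta$}

\begin{lemma}\label{LU}
For every $\theta>0$, we have $U(s)\asymp s^{-\kappa}$ on $(0,1]$.
\end{lemma}

\begin{proof}
By \eqref{volt}, $U(s)\ge c(s'-s)^\theta U(s')^D$ for $0<s<s'\le1$. Fix $s\le1$, and
put $t_j:=s^\kappa U((1+2^{-j})s/2)$. Then $t_{j+1}\ge c2^{-j\theta}t_j^D$, so that
$D^{-j}\log t_j\ge\log t_0-C$. The sequence $t_j$ is bounded, and therefore
$t_0\le C$. This is the upper bound.

For the lower bound, \eqref{trunc} gives
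\[
U_m(-s)\le\frac\rho{\Gamma(\theta)}\int_{-s}^\infty(t+s)^{\theta-1}e^{-t}
\Phi(U_{m-1}(t))\dd t.
\]
For $t\ge2s$ we have $(t+s)^{\theta-1}\le C(t-s)^{\theta-1}$. Splitting the
integral at $2s$, we get
\[
U_m(-s)\le C_1U(s)+C_1s^\theta\max\{1,U_{m-1}(-s)\}^D.
\]
Let $x:=(2C_1s^\theta)^{-1/(D-1)}$, which is at least $1$ for small $s$. If
$C_1U(s)\le x/2$, then induction gives $U_m(-s)\le x$ for all $m$, contrary to
\eqref{trunc}. Hence $U(s)>x/(2C_1)=cs^{-\kappa}$.
\end{proof}

All our generating functions decay exponentially as $s\to\infty$, and
$V(s)\le2U(s/2)/s$. So, for every $s>0$,
\begin{equation}\label{real}
U(s)\le Cs^{-\kappa},\quad V(s)\le Cs^{-\kappa-1},\quad
F(s)\le Cs^{-\kappa-\theta},\quad\Pi(s)\le Cs^{-\theta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{TS}\textup{(i)}]
We have $u_n\le eU(1/n)\le Cn^\kappa$. In the sum $U(s)$, the terms with
$k<\delta/s$ contribute at most $eU(s/\delta)$, and those with $k>1/(\delta s)$ at
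most $e^{-1/(2\delta)}U(s/2)$. By Lemma \ref{LU}, both are less than $U(s)/3$ if
$\delta$ is a small constant. Hence there is $\eta>0$ such that, for large $n$,
\[
\sum_{\eta n\le k\le n/(2D)}u_k\ge cn^\kappa.
\]
Let the root have $D$ branches, with the first $D-1$ sizes in this range. Since
$\kappa(D-1)=\theta$, this gives
\[
u_n\ge c\min\{u_m:n/3\le m\le(1-\eta)n\}.
\]
After $O(\log n)$ iterations we get $u_n\ge n^{-C}$. The first assertion follows.

Let $U^{(h)}$ be the series $U$ with $u_n$ multiplied by the expected number of
vertices at depth $h$ in $\cT_n^b$. Then $U^{(0)}=U$ and
$U^{(h+1)}=I(\Pi U^{(h)})$. The operator $I$ maps $s^{-\theta-p}$ to
$s^{-p}\Gamma(p)/\Gamma(p+\theta)$. For a sufficiently large $p$, \eqref{real} and
induction therefore give $U^{(h)}(s)\le C2^{-h}s^{-p}$. Thus
\[
\P(H_n\ge h)\le eU^{(h)}(1/n)/u_n\le Cn^C2^{-h}.
\]
The lower bound on $H_n$ is deterministic, since the degrees are bounded.
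\end{proof}

\subsection{The generating function for $\theta\le4$}
Define $c_*>0$ by $c_*^{D-1}=\Gamma(\kappa+\theta)/(\rho p_D\Gamma(\kappa))$.

\begin{lemma}\label{LUas}
If $\theta\le4$, then $\lambda^\kappa U(\lambda\zeta)\to c_*\zeta^{-\kappa}$ as
$\lambda\searrow0$, locally uniformly in $\Re\zeta>0$.
\end{lemma}

\begin{proof}
By \eqref{real} these functions form a normal family. Let $U_0$ be a limit point.
By Lemma \ref{LU}, $U_0(s)\asymp s^{-\kappa}$ for $s>0$. By \eqref{volt} and
dominated convergence, $U_0=\rho p_DI(U_0^D)$. Thus
$h(x):=(e^{\kappa x}U_0(e^x))^D$ satisfies $h^{1/D}=\cK h$, where
\[
k(y):=\frac{\rho p_D}{\Gamma(\theta)}(1-e^{-y})^{\theta-1}e^{-\kappa y}\mathbf 1_{y>0},
\qquad
\hat k(\omega)=\rho p_D\frac{\Gamma(\kappa-\ii\omega)}{\Gamma(\kappa+\theta-\ii\omega)}.
\]
The bound on $V$ in \eqref{real} shows that $h$ is Lipschitz.

It remains to check \eqref{freq}, and by symmetry we may take $\omega>0$. An
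argument of $\hat k(\omega)$ is $J(\theta)$, where
\[
J(t):=\int_0^t\Im\psi(\kappa+r+\ii\omega)\dd r.
\]
The function $J$ is strictly increasing, and
$J(t+1)-J(t)=\arg(\kappa+t+\ii\omega)<\pi/2$. If $\theta\le2$, then
$0<J(\theta)<\pi$, so $\Im\hat k(\omega)>0$.

If $2<\theta\le4$, take $q=1$ and
$\mu(\mathrm dy)=(2\kappa+1)\kappa e^{-\kappa y}\mathbf 1_{y>0}\dd y$. Then
\[
\overline{N(\omega)}=\frac{\ii\omega(\kappa+1-\ii\omega)}{\kappa+\ii\omega},
\]
which has argument $\pi/2-J(2)$. So $\hat k\overline N$ has argument
$\pi/2+J(\theta)-J(2)\in(\pi/2,3\pi/2)$, as required.

In both cases Lemma \ref{LL} gives $U_0(s)=c_*s^{-\kappa}$.
\end{proof}

\begin{lemma}\label{Lcx}
If $\theta\le4$, then $|U(\zeta)|\le C|\zeta|^{-\kappa}$ and
$|V(\zeta)|\le C|\zeta|^{-\kappa-1}$ whenever $\Re\zeta>0$ and $|\Im\zeta|\le\pi$.
\end{lemma}

\begin{proof}
Write $\zeta=s+\ii\phi$. By symmetry and \eqref{real}, we may assume
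$0<s<\phi\le\pi$.

\emph{The function $U$, for small $\phi$.} Put $m(x):=\phi^\kappa|U(\phi(x+\ii))|$,
and let $\delta\in(0,1)$. By Lemma \ref{LUas}, $m\le2c_*$ on $[\delta,2]$ when
$\phi\le\phi_0(\delta)\le1$. We have
$\phi^{\kappa+\theta}|F(\phi(t+\ii))|\le C\min\{(1+m(t))^D,t^{-\kappa-\theta}\}$.
Therefore \eqref{volt} gives, for $0<x\le\delta$,
\[
m(x)\le C_2+C_2\delta^\theta\Bigl(1+\max_{[x,\delta]}m\Bigr)^D,
\]
with $C_2\ge2c_*$ independent of $\delta$. Fix $\delta$ with
$\delta^\theta(1+2C_2)^D<1$. Then the continuous function $m$ cannot reach $2C_2$ as
$x$ decreases from $\delta$. This proves the bound for $\phi\le\phi_0$.

\emph{The function $U$, for $\phi_0\le\phi\le\pi$.} Fix $s_1>0$ so small that
$x\Phi'(x)\ge\frac32\Phi(x)$ for all $x\ge U(2s_1)/2$. Since $f_n>0$ for large $n$,
we have $|F(t+\ii\phi)|<F(t)$. By compactness, for all sufficiently small
$\eta,\delta'>0$,
\begin{equation}\label{gain}
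\int_{s_1}^\infty(t-s)^{\theta-1}|F(t+\ii\phi)|\dd t
<(1-\eta)\int_{s_1}^\infty(t-s)^{\theta-1}F(t+\delta')\dd t
\end{equation}
for all $s\in[0,s_1]$ and $\phi\in[\phi_0,\pi]$. Fix such $\eta\le\frac12$ and
$\delta'\le s_1$, with $e^{\delta'}(1-\eta)^{1/2}\le1$. We claim that
\begin{equation}\label{comp}
|U(s+\ii\phi)|<(1-\eta)U(s+\delta'),\qquad0<s\le s_1.
\end{equation}
At $s=s_1$, this follows from \eqref{gain} and \eqref{volt}. If it holds on
$(s,s_1]$, then for $t$ in that interval,
\[
|F(t+\ii\phi)|\le\rho e^{-t}(1-\eta)^{3/2}\Phi(U(t+\delta'))\le(1-\eta)F(t+\delta').
\]
Together with \eqref{gain}, this gives \eqref{comp} at $s$. By continuity
\eqref{comp} holds throughout, so $U$ is bounded in the present range.

\emph{The function $V$.} By \eqref{dF} and \eqref{volt}, $V=U+I(\Pi V)$. The bound
on $U$ gives $|\Pi(t+\ii\phi)|\le C\phi^{-\theta}$ for $0<t\le\phi$. For $t\ge\phi$
we use \eqref{real}. Thus $m(x):=\phi^{\kappa+1}|V(\phi(x+\ii))|$ satisfies
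\[
m(x)\le C+C\int_x^1(t-x)^{\theta-1}m(t)\dd t,\qquad0<x\le1,
\]
uniformly in $\phi$. If $S$ is the maximum of $e^{Lx}m(x)$ on $[x_0,1]$, then
$S\le Ce^L+C\Gamma(\theta)L^{-\theta}S$. Taking $L$ large shows that $m\le C$.
\end{proof}

\subsection{The coefficients and the height}

\begin{proof}[Proof of Theorem \ref{TS}\textup{(ii)}]
By Lemma \ref{LUas}, $n^{-\kappa-1}V(\zeta/n)\to\kappa c_*\zeta^{-\kappa-1}$. Lemma
\ref{Lcx} permits dominated convergence in the inversion formula, and
\eqref{laplace} gives
\[
n^{-\kappa}v_n=\frac1{2\pi}\int_{-\pi n}^{\pi n}n^{-\kappa-1}
V\Bigl(\frac{1+\ii t}n\Bigr)e^{1+\ii t}\dd t\to\frac{c_*}{\Gamma(\kappa)}.
\]
With \eqref{qn}, this is \eqref{ts}.

If $d=D$ and $n_i/n\to x_i>0$, the probability \eqref{split} is now asymptotic to
\[
n^{-(D-1)}\,\Gamma(\kappa D)\Gamma(\kappa)^{-D}\prod_ix_i^{\kappa-1}.
\]
This is the Dirichlet density. It has total mass $1$, so the assertions about the
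root follow.

For the height we use the branching random walk argument of
\cite{Devroye,BDMS}. A coordinate $W$ of the Dirichlet vector satisfies
$D\E W^p=e^{\Lambda(p)}$. The function $\Lambda$ is strictly decreasing, with
$\Lambda(1)=0$ and $\Lambda(p)\sim-\theta\log p$ as $p\to\infty$.

Let $c>c^*$, and choose $p>1$ and $\Lambda'$ with $\Lambda(p)<\Lambda'<-p/c$. For
$n\ge n_0$, the branch sizes satisfy $\E\sum_in_i^p\le e^{\Lambda'}n^p$. So the
expected number of vertices at depth $h$ with subtree size at least $n_0$ is at
most $n^pe^{h\Lambda'}$. This tends to $0$ for $h=\lceil c\log n\rceil$. Hence
$\P(H_n>c\log n+n_0+1)\to0$.

Now let $0<c<c^*$. Then $\inf_{p\ge0}(\Lambda(p)+p/c)>0$. By Cram\'er's theorem
there is $k$ such that $D^k\P(W_1\cdots W_k>e^{-k/c})>1$, where the $W_i$ are
independent copies of $W$. Count the vertices at depth $k$ in $\cT_n^b$ whose
subtree size exceeds $ne^{-k/c}$. This count converges in law to a bounded
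variable with mean greater than $1$. For $n\ge n_0$ it therefore stochastically
dominates a fixed supercritical offspring distribution.

Iterating, we find $\eta>0$ with $\P(H_n\ge c\log(n/n_0)-k)\ge\eta$ for all
$n\ge n_0$. For fixed $j$, with probability tending to $1$ there are $D^j$
subtrees at depth $j$, each of size at least $n/\log n$. They are conditionally
independent. Hence $H_n\ge(c-o(1))\log n$ with probability at least
$1-(1-\eta)^{D^j}-o(1)$. Letting $j\to\infty$ proves \eqref{height}.
\end{proof}

\section{Binary trees with large $\theta$}\label{S:C}

Here $\xi\sim\mathrm{Bi}(2,\frac12)$. Thus $P_n=4^nZ_n$, $\rho_0=\rho/4$,
$u_n=\rho_0^nP_n$ and $\kappa=\theta$. Unspecified constants in this section are
absolute, and $\theta$ is assumed sufficiently large.

\subsection{The cost of imbalance}
Fill \cite{Fill} showed that complete trees maximize $Q(T)$. We normalize the
recurrence so that an even split has no cost. For $x\ge1$, let
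\[
h(x):=\prod_{j\ge1}(2^jx-1)^{2^{-j}}.
\]
Then $h(x)^2=(2x-1)h(2x)$, and $h(x)\sim4x$ as $x\to\infty$. Put
$r_m:=\rho_0^mP_{m-1}/h(m)^\theta$ for $m\ge1$. We have $r_{n+1}\sim r_n^*$ and
$\limsup r_m^{1/m}=1$. For $m\ge2$, \eqref{Pn} becomes
\begin{equation}\label{rrec}
r_m=\sum_{k+l=m}w(k,l)\,r_kr_l,
\end{equation}
where
\begin{equation}\label{wkl}
w(k,l):=\Bigl(\frac{h(k)h(l)}{h(m/2)^2}\Bigr)^\theta
=\prod_{j\ge1}\Bigl(1-\frac{(k-l)^2}{(m-2^{1-j})^2}\Bigr)^{\theta2^{-j}}
\le\Bigl(\frac{4kl}{m^2}\Bigr)^\theta\le1.
\end{equation}

\begin{lemma}\label{Lover}
For every $x>0$, we have $\sum_{|m/x-1|\le1/\theta}r_m\le(1-4/\theta)^{-1}$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be this sum with $2^ix$ in place of $x$. Two indices $k,l$ in the same
window satisfy $|k-l|/(k+l)\le1/\theta$. So \eqref{wkl} gives
$w(k,l)\ge(1-4/\theta^2)^\theta\ge w_0:=1-4/\theta$. By \eqref{rrec},
$w_0\mu_{i+1}\ge(w_0\mu_i)^2$. If $w_0\mu_0>1$, then $w_0\mu_i\ge(w_0\mu_0)^{2^i}$,
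which contradicts $\limsup r_m^{1/m}=1$.
\end{proof}

\subsection{Concentration at every scale}
Put $x_{-1}:=\frac12$, $x_0:=1$ and $S_{-1}:=\emptyset$. For $j\ge0$, define
recursively
\[
S_j:=\mathbb Z\cap\bigl(\tfrac32x_{j-1},\tfrac32x_j\bigr],\qquad
M_j:=\sum_{m\in S_j}r_m,\qquad
E_j:=\sum_{m\in S_j}r_m\Bigl(\frac m{x_j}-1\Bigr)^2.
\]
If $M_j\ge\frac12$, let $x_{j+1}:=2M_j^{-1}\sum_{m\in S_j}mr_m$, which is twice the
barycentre. Otherwise let $x_{j+1}:=2x_j$.

Put $\eta:=\theta^{-3}$. If $E_j\le\eta$, then Chebyshev's inequality, Lemma
\ref{Lover} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cons}
\sum_{\substack{m\in S_j\\|m/x_j-1|>1/\theta}}r_m\le\frac1\theta,\qquad
M_j\le1+\frac C\theta\le1.1,\qquad
\Bigl|\frac{x_{j+1}}{2x_j}-1\Bigr|\le\sqrt{2\eta}\le0.001.
\end{equation}

\begin{lemma}\label{Lcry}
For all $j\ge0$, we have $E_j\le\eta$ and $M_j\ge1-\eta$.
\end{lemma}

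\begin{proof}
We have $S_0=\{1\}$ and $E_0=0$. Suppose that $E_0,\dots,E_j\le\eta<E_{j+1}$. Let
$m_0\in S_{j+1}$ be the first index at which the partial sum of $E_{j+1}$ exceeds
$\eta$. Expand that partial sum using \eqref{rrec}. Only indices $k,l<m_0$ occur.
By the choice of $m_0$, the first two bounds in \eqref{cons} also hold for the
part of $S_{j+1}$ below $m_0$. Note that $(m/x_{j+1}-1)^2\le1$ on $S_{j+1}$. We
divide the pairs $(k,l)$ into three classes.

(a) \emph{Both indices lie in $S_j$.} If $M_j\ge\frac12$, the cross terms vanish,
since $x_{j+1}/2$ is the barycentre. The barycentre also minimizes the second
moment, so
\[
\sum_{k,l\in S_j}r_kr_l\Bigl(\frac{k+l}{x_{j+1}}-1\Bigr)^2
\le\frac12M_jE_j\Bigl(\frac{2x_j}{x_{j+1}}\Bigr)^2\le0.6\eta.
\]
If $M_j<\frac12$, convexity bounds the same sum by $M_jE_j\le\eta/2$.

(b) \emph{They do not both lie in $S_j$, and $1/1.1\le k/l\le1.1$.} Since
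$k+l\in S_{j+1}$, both indices lie in $(0.71x_j,0.83x_j)$ or both lie in
$(1.36x_j,1.58x_j)$. An integer $m$ in these intervals belongs to some $S_i$ with
$|i-j|\le1$, and then $|m/x_i-1|\ge0.1$. The indices concerned thus have total
$r$-mass at most $300\eta$. This class contributes at most $C\eta^2$.

(c) \emph{The remaining pairs.} By symmetry, let $l>1.1k$. Then \eqref{wkl} gives
\[
w(k,l)\le(440/441)^{\theta-1}\,4k/(k+l).
\]
The index $l$ lies in $S_{j-1}\cup S_j\cup S_{j+1}$. Moreover,
\[
\sum_kr_k\frac{k}{k+l}\le C\sum_{i\le j+1}\frac{x_i}{x_j}\le C.
\]
So this class contributes at most $C(440/441)^\theta\le\eta^2$.

The partial sum is therefore at most $0.6\eta+C\eta^2<\eta$, a contradiction.
Hence $E_j\le\eta$ for all $j$. The same three classes now give
\[
M_{j+1}\le M_j^2+C\eta^2.
\]
If $M_j<1-\eta$ for some $j$, iteration shows that $M:=\limsup M_i\le C\eta^2$. On
the other hand, using $w(k,l)\le4k/(k+l)$ for all pairs with $k\le l$, we get
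\[
M_{i+1}\le C(M_{i-1}+M_i+M_{i+1})\sum_{i'\le i+1}M_{i'}x_{i'}/x_i.
\]
Thus $M\le CM^2$, and so $M=0$. But $u_n=r_{n+1}h(n+1)^\theta/\rho_0$, and the $x_i$
grow geometrically. Therefore $M_i\to0$ implies $U(s)=o(s^{-\theta})$ as
$s\searrow0$. This contradicts Lemma \ref{LU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
By Lemma \ref{Lcry} and \eqref{cons}, $|x_{j+1}/x_j-2|\le1/\theta$. Furthermore,
$r$ has mass $1+O(1/\theta)$ on the window $|m/x_j-1|\le1/\theta$, and mass at most
$1/\theta$ on the rest of $S_j$. Since $r_n^*\sim r_{n+1}$, this gives \eqref{tc}.

If $P_n\sim Kn^a\lambda^n$, then $\lambda=1/\rho_0$ and $r_n^*\sim K'n^{a-\theta}$
for some $K'>0$. The first estimate in \eqref{tc} forces $a-\theta=-1$ and
$K'\ge c\theta$. The second sum in \eqref{tc} is then at least $c\theta$ for large
$j$, which is impossible when $\theta_0$ is large.
\end{proof}

\begin{thebibliography}{99}

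\bibitem{Aldous} D. Aldous, Probability distributions on cladograms.
\emph{Random Discrete Structures}, IMA Vol. Math. Appl. 76, Springer, 1996, 1--18.

\bibitem{BFS} F. Bergeron, P. Flajolet and B. Salvy, Varieties of increasing trees.
\emph{CAAP '92}, Lecture Notes in Comput. Sci. 581, Springer, 1992, 24--48.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels,
\emph{Regular Variation}. Cambridge Univ. Press, 1987.

\bibitem{BDMS} N. Broutin, L. Devroye, E. McLeish and M. de la Salle, The height of
increasing trees. \emph{Random Struct. Alg.} \textbf{32} (2008), 494--518.

\bibitem{CD} F. Caravenna and R. Doney, Local large deviations and the strong
renewal theorem. \emph{Electron. J. Probab.} \textbf{24} (2019), no. 72.

\bibitem{CHM} H.-H. Chern, H.-K. Hwang and C. Mart\'\i nez, Psi-series method in
random trees and moments of high orders. \texttt{arXiv:1002.3859}.

\bibitem{DMS} A. Dembo, P. M\"orters and S. Sheffield, Large deviations of Markov
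chains indexed by random trees. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{41} (2005), 971--996.

\bibitem{Devroye} L. Devroye, A note on the height of binary search trees.
\emph{J. ACM} \textbf{33} (1986), 489--498.

\bibitem{Doney} R. A. Doney, One-sided local large deviation and renewal theorems in
the case of infinite mean. \emph{Probab. Theory Related Fields} \textbf{107}
(1997), 451--465.

\bibitem{DTW} V. Dubach, P. Th\'evenin and S. Wagner, Limits of descent-biased trees.
\texttt{arXiv:2609.15451}.

\bibitem{DU} B. Durhuus and M. \"Unel, Trees with exponential height dependent
weight. \emph{Probab. Theory Related Fields} \textbf{186} (2023), 999--1043.

\bibitem{Fill} J. A. Fill, On the distribution of binary search trees under the
random permutation model. \emph{Random Struct. Alg.} \textbf{8} (1996), 1--25.

\bibitem{FJ} J. A. Fill and S. Janson, The sum of powers of subtree sizes for
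conditioned Galton--Watson trees. \emph{Electron. J. Probab.} \textbf{27} (2022),
no. 114.

\bibitem{FJW} J. A. Fill, S. Janson and S. Wagner, Conditioned Galton--Watson trees:
The shape functional, and more on the sum of powers of subtree sizes and its mean.
\texttt{arXiv:2212.10871}.

\bibitem{FK} J. A. Fill and N. Kapur, Limiting distributions for additive
functionals on Catalan trees. \emph{Theoret. Comput. Sci.} \textbf{326} (2004),
69--102.

\bibitem{GL} A. Garsia and J. Lamperti, A discrete renewal theorem with infinite
mean. \emph{Comment. Math. Helv.} \textbf{37} (1962/63), 221--234.

\bibitem{GGP} S. Gerhold, C. Gerstenecker and A. Pinter, Moment explosions in the
rough Heston model. \texttt{arXiv:1801.09458}.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral
and Functional Equations}. Cambridge Univ. Press, 1990.

\bibitem{HM04} B. Haas and G. Miermont, The genealogy of self-similar fragmentations
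with negative index as a continuum random tree. \emph{Electron. J. Probab.}
\textbf{9} (2004), 57--97.

\bibitem{HM12} B. Haas and G. Miermont, Scaling limits of Markov branching trees with
applications to Galton--Watson and random unordered trees. \emph{Ann. Probab.}
\textbf{40} (2012), 2589--2666.

\bibitem{HMPW} B. Haas, G. Miermont, J. Pitman and M. Winkel, Continuum tree
asymptotics of discrete fragmentations and applications to phylogenetic models.
\emph{Ann. Probab.} \textbf{36} (2008), 1790--1837.

\bibitem{Janson} S. Janson, Simply generated trees, conditioned Galton--Watson trees,
random allocations and condensation. \emph{Probab. Surv.} \textbf{9} (2012),
103--252.

\bibitem{Kozlov} V. A. Kozlov, On Kneser solutions of higher order nonlinear ordinary
differential equations. \emph{Ark. Mat.} \textbf{37} (1999), 305--322.

\bibitem{MPW} P. McCullagh, J. Pitman and M. Winkel, Gibbs fragmentation trees.
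\emph{Bernoulli} \textbf{14} (2008), 988--1002.

\bibitem{Pittel} B. Pittel, Normal convergence problem? Two moments and a recurrence
may be the clues. \emph{Ann. Appl. Probab.} \textbf{9} (1999), 1260--1302.

\bibitem{ZF} G. Zames and P. L. Falb, Stability conditions for systems with monotone
and slope-restricted nonlinearities. \emph{SIAM J. Control} \textbf{6} (1968),
89--108.

\end{thebibliography}

\end{document}
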